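\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\oo}{\mathfrak o}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\md}{\mathrm{mod}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title[Twisted Jacquet modules of induced representations]{Structure of twisted Jacquet modules of induced representations of reductive groups}
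\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harshitha and Venketasubramanian found the graded pieces of a filtration on the twisted Jacquet module, for the nilpotent orbit $(2^n)$, of a representation of $GL_{2n}(F)$ induced from a maximal parabolic subgroup. We extend their theorem to all connected reductive groups over a non-archimedean local field, all parabolic subgroups and all nilpotent orbits. We then study the module itself. We prove that it embeds in the dual of a single piece, the one carried by the open Bruhat cell, and that for unitary data the open piece is dense for a natural inner product. This holds for every inducing representation when the orbit has height at most two, and for every orbit when the induced representation is a standard module. An example shows that the two hypotheses cannot both be dropped. For $GL_{2n}(F)$ we obtain an integral model of $(\rho_1\times\rho_2)_{N,\psi}$ for the parabolic subgroup of type $(n,n)$. We also show that for unitary cuspidal data on the parabolic subgroup of type $(r,2n-r)$ the filtration splits if and only if $r$ is odd.
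\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}

\subsubsection{}
Let $F$ be a non-archimedean local field and write $G_n=GL_n(F)$. The unipotent radical $N$ of the parabolic subgroup of type $(n,n)$ in $G_{2n}$ has a character $\psi$ given by the trace. For a smooth representation $\pi$, the space of coinvariants $\pi_{N,\psi}$ is a representation of the diagonal copy of $G_n$. Harshitha and Venketasubramanian \cite[Theorem 1.2]{HV} treat $\pi=\rho_1\times\rho_2$, where $\rho_1$ and $\rho_2$ are representations of $G_r$ and $G_{2n-r}$. They construct a filtration of $\pi_{N,\psi}$ with explicit graded pieces
\begin{equation}\label{HVpieces}
W_k,\qquad \max\{0,r-n\}\le k\le \lfloor r/2\rfloor,
\end{equation}
the first of which is a submodule. The case $n=r=2$ is due to D.~Prasad; see \cite[Proposition 7.1]{GT}. Hou \cite{Hou} has since obtained a filtration of the same kind for representations of classical groups induced from Speh representations.

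\subsubsection{}
Much is known about when such modules vanish. For representations of finite length in characteristic zero, the answer is given by the wave front set. This was proved by M\oe glin and Waldspurger \cite{MW} for maximal orbits, by Gomez, Gourevitch and Sahi \cite{GGS} for general linear groups, and by Deng \cite{D2} in general. Deng \cite{D1} also settled the conjecture of Prasad stated in \cite{HV}: one implication holds and the other fails.

These results do not describe $\pi_{N,\psi}$ as a module, and the graded pieces describe it only up to extensions. For ordinary Whittaker models there is no extension problem. By Rodier's heredity theorem \cite{Ro1,CS}, only the open Bruhat cell contributes. For smaller orbits many cells contribute. Our aim is to compute all the contributions for an arbitrary group and orbit, and to find out when the open cell still controls the whole module.

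\subsection{Summary of main results}

\subsubsection{}
Let $\oo$ be the ring of integers of $F$, $\varpi$ a uniformizer and $q$ the order of the residue field. Fix a character $\psi_0$ of $F$ which is trivial on $\oo$ but not on $\varpi^{-1}\oo$. Let $G$ be the group of $F$-points of a connected reductive group. A cocharacter $\lambda$ of $G$ defined over $F$ gives a grading $\g=\bigoplus\g_i$ of the Lie algebra. Let $P$, $P^-$, $M$ and $N_j$ $(j\ge1)$ be the subgroups corresponding to $\g_{\ge0}$, $\g_{\le0}$, $\g_0$ and $\g_{\ge j}$, and put $N=N_2$. Let $f$ be a linear form on $\g$ which vanishes on $\g_i$ for $i\ne2$. It defines the character
\[
\psi:N\longrightarrow N/N_3\simeq\g_2\xrightarrow{\ \psi_0\circ f\ }\mathbb C^\times .
\]
The stabilizer of $\psi$ in $P$ is $S=M_\psi N_1$, where $M_\psi$ is the stabilizer of $f$ in $M$. It acts on $\pi_{N,\psi}$ for every smooth representation $\pi$ of $G$. For $s\in S$, let $\md_N(s)$ be the absolute value of the determinant of $\Ad(s)$ on $\Lie N$. We call $(\lambda,f)$ \emph{non-degenerate} if
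\begin{equation}\label{nondeg}
f([Y,\g_{2-i}])\neq0\qquad\text{whenever } i\ge2 \text{ and } 0\ne Y\in\g_i .
\end{equation}

In characteristic zero, every nilpotent orbit gives a non-degenerate pair by way of an $\mathfrak{sl}_2$-triple. Then $\pi_{N,\psi}$ is the generalized Whittaker quotient of $\pi$ tensored with the Heisenberg representation of $N_1$. The setting of \cite{HV} is the non-degenerate pair with $\lambda(t)=\diag(tI_n,t^{-1}I_n)$ and $f$ the trace of the upper right block. In these examples $\md_N$ is trivial on $S$. Our results hold in every characteristic.

\subsubsection{}
Let $Q=LU$ be any parabolic subgroup of $G$, let $\rho$ be a smooth representation of $L$, and let $\pi=i_Q^G(\rho)$ be the normalized induced representation. Put $\X=G/Q$. For $x=gQ$, write $Q_x$, $U_x$, $\rho_x$, $\delta_x$ for the conjugates by $g$ of $Q$, $U$, $\rho$, $\delta_Q$. Let $\X^\lambda$ be the set of $x$ such that $\lambda$ takes values in $Q_x$. For a $P$-orbit $\Omega\subset\X$, put
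\[
Y_\Omega=\{x\in\Omega\cap\X^\lambda: f(\Lie U_x)=0\}.
\]
This is a compact space, on which we let $S$ act through $M_\psi$. For $x\in\X^\lambda$ define a representation of $S\cap Q_x$ by
\begin{equation}\label{tau}
\tau_x=(\rho_x)_{N\cap Q_x,\psi}\otimes\mu_x,\qquad
\mu_x(h)=\delta_x(h)^{1/2}\,\bigl|\det\bigl(\Ad(h)\mid \Lie N/\Lie(N\cap Q_x)\bigr)\bigr|,
\end{equation}
and extend it to $(S\cap Q_x)N$ by letting $N$ act through $\psi$. For $x\in Y_\Omega$, it is a twisted Jacquet module of the same kind for the group $Q_x/U_x$.

Number the $P$-orbits $\Omega_1,\Omega_2,\dots$ so that every union $\Omega_1\cup\dots\cup\Omega_j$ is open. Let $V_j\subset\pi_{N,\psi}$ be the image of the vectors supported in this union. The symbol $\ind$ stands for unnormalized compact induction.

\begin{theorem}\label{filtration}
Let $(\lambda,f)$, $Q$ and $\rho$ be arbitrary. Then $V_j/V_{j-1}$ is the space of sections of an $S$-equivariant sheaf on $Y_{\Omega_j}$, whose stalk at $x$ is $\ind_{(S\cap Q_x)N}^{(S\cap Q_x)N_1}(\tau_x)$. If $M_\psi$ has finitely many orbits on $Y_{\Omega_j}$, then $V_j/V_{j-1}$ is glued from the representations $\ind_{(S\cap Q_x)N}^{S}(\tau_x)$, one for each orbit.
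\end{theorem}

\subsubsection{}
To go beyond the graded pieces we use a pairing, which exists for all smooth representations.

\begin{theorem}\label{pairing}
Let $(\lambda,f)$ be non-degenerate. There is an increasing sequence of compact open subgroups $N(m)$ with union $N$ such that, for every smooth representation $\pi$ of $G$ and all $v\in\pi$, $v'\in\pi^\vee$, the integral
\[
\B(v,v')=\int_{N(m)}\langle\pi(u)v,v'\rangle\,\psi(u)^{-1}\,du
\]
is independent of $m$ for large $m$. It defines a non-degenerate pairing between $\pi_{N,\psi}$ and $(\pi^\vee)_{N,\psi^{-1}}$, and $\B(sv,sv')=\md_N(s)\B(v,v')$ for $s\in S$. If $\pi$ is unitarizable, the same integral defines an $S$-invariant inner product on $\md_N^{-1/2}\otimes\pi_{N,\psi}$.
\end{theorem}

\subsubsection{}
Return to $\pi=i_Q^G(\rho)$. Let $V_1'\subset(\pi^\vee)_{N,\psi^{-1}}$ be the piece carried by the open orbit. It is described by Theorem \ref{filtration}, applied to $\rho^\vee$ and $-f$. We have an $S$-equivariant map
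\[
\J:\pi_{N,\psi}\longrightarrow\md_N\otimes(V_1')^\vee,\qquad \varphi\longmapsto\B(\varphi,\cdot),
\]
which is the Jacquet integral in the Whittaker case. The following is our main result.

\begin{theorem}\label{main}
Let $(\lambda,f)$ be non-degenerate, and assume one of the following:
\begin{enumerate}
\item[(a)] $\g_i=0$ for $i>2$, and $\rho$ is any smooth representation;
\item[(b)] $\rho=\sigma\otimes\eta$, where $\sigma$ is irreducible and tempered, and $\eta$ is a positive character of $L$ in the closed positive chamber of $Q$.
\end{enumerate}
Then the following statements hold.
\begin{enumerate}
\item The map $\J$ is injective. Thus $V_1\subset\pi_{N,\psi}\subset\md_N\otimes(V_1')^\vee$.
\item $\pi_{N,\psi}\ne0$ if and only if $(\rho_x)_{N\cap Q_x,\psi}\neq0$ for some $x\in Y_{\Omega_1}$.
\item Suppose that $\rho$ is unitarizable in case {\rm(a)}, or that $\eta=1$ in case {\rm(b)}. Then $V_1$ is dense in $\pi_{N,\psi}$ for the inner product of Theorem \ref{pairing}.
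\end{enumerate}
\end{theorem}

Case (a) contains the whole non-archimedean setting of \cite{HV}. In particular, in the criterion \cite[Theorem 1.1]{HV} only the value $k=\max\{0,r-n\}$ has to be tested. Case (b) contains all standard modules and all nilpotent orbits. One would like to have the theorem with neither hypothesis, but this is impossible.

\begin{proposition}\label{counter}
All three conclusions of Theorem \ref{main} fail for $G=G_5$, the nilpotent orbit $(4,1)$ and the trivial representation $\rho$ of $L=G_2\times G_1\times G_1\times G_1$.
\end{proposition}

\subsubsection{}\label{GLnotation}
We now specialize to the pair $(N,\psi)$ of \cite{HV}, and allow any parabolic subgroup. Let $r_1+\dots+r_s=2n$. Let $\mathcal C$ be the set of arrays $c=(c_{ij})_{1\le i\le j\le s}$ of non-negative integers such that
\[
\sum_{i\le j}c_{ij}+\sum_{k\ge j}c_{jk}=r_j\qquad(1\le j\le s).
\]
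These are the multigraphs, loops allowed, with degrees $r_1,\dots,r_s$. Given $c$, choose a decomposition $F^n=\bigoplus E_{ik}$ with $\dim E_{ik}=c_{ik}$, and form the two flags
\[
A_j=\bigoplus_{i,k:\ k\le j}E_{ik},\qquad B_j=\bigoplus_{i,k:\ i\le j}E_{ik}.
\]
Let $P_A,P_B\subset G_n$ be their stabilizers. The inclusions $A_j\subset B_j$ induce maps $y_j:\gr_jA\to\gr_jB$ of rank $c_{jj}$. Identify $G_{r_j}$ with $GL(\gr_jA\oplus\gr_jB)$. Put $R_j=1+\Hom(\gr_jB,\gr_jA)$ and $\psi_j(1+X)=\psi_0(\tr(y_jX))$. For a representation $\rho_j$ of $G_{r_j}$, the group $P_A\cap P_B$ acts on the normalized module $r_{R_j,\psi_j}(\rho_j)=\md_{R_j}^{-1/2}\otimes(\rho_j)_{R_j,\psi_j}$.

\begin{theorem}\label{GL}
For smooth representations $\rho_j$ of $G_{r_j}$, the $G_n$-module $(\rho_1\times\dots\times\rho_s)_{N,\psi}$ has a filtration with graded pieces
\[
\ind_{P_A\cap P_B}^{G_n}\Bigl(\delta_{P_A}^{1/2}\delta_{P_B}^{1/2}\otimes\bigotimes_{j=1}^s r_{R_j,\psi_j}(\rho_j)\Bigr),\qquad c\in\mathcal C .
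\]
\end{theorem}

For $s=2$ and $r_1=r$ the arrays are $(c_{11},c_{12},c_{22})=(k,r-2k,n-r+k)$, and we recover the pieces $W_k$ of \eqref{HVpieces}. The last two theorems concern the way in which these pieces fit together. Let $\mathcal M_n$ denote the $n\times n$ matrices.

\begin{theorem}\label{model}
Let $\rho_1,\rho_2$ be admissible representations of $G_n$. Then $(\rho_1\times\rho_2)_{N,\psi}$ is isomorphic to the $G_n$-submodule of $(\rho_1^\vee\otimes\rho_2^\vee)^\vee$ spanned by the linear forms
\[
v_1'\otimes v_2'\longmapsto\lim_{m\to\infty}\int_{G_n\cap\varpi^{-m}\mathcal M_n(\oo)}
\Phi(x^{-1})\,\langle\rho_1(x^{-1})v_1,v_1'\rangle\,\langle\rho_2(x)v_2,v_2'\rangle\,\psi_0(\tr x)\,d^\times x,
\]
where $\Phi\in C_c^\infty(\mathcal M_n(F))$, $v_1\in\rho_1$ and $v_2\in\rho_2$.
\end{theorem}

\begin{theorem}\label{split}
Let $1\le r<2n$, and let $\rho_1$ and $\rho_2$ be irreducible representations of $G_r$ and $G_{2n-r}$.
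\begin{enumerate}
\item If $r$ is even, $\rho_1$ and $\rho_2$ are unitarizable and $W_{r/2}\ne0$, then the quotient map $(\rho_1\times\rho_2)_{N,\psi}\to W_{r/2}$ has no equivariant section.
\item If $\rho_1$ and $\rho_2$ are unitary and cuspidal, then the filtration with pieces \eqref{HVpieces} splits if and only if $r$ is odd.
\end{enumerate}
\end{theorem}

\subsection{Outline of the article}
Section \ref{prelim} constructs the compact subgroups on which the later arguments rest. Section \ref{cosets} describes the $P$-orbits on $\X$ and proves Theorem \ref{filtration}. Theorems \ref{pairing} and \ref{main} are proved in Section \ref{structure}. Section \ref{applications} contains the results on general linear groups.

\subsection{A few remarks}
\subsubsection{}
The proof of Theorem \ref{filtration} is Mackey theory, as in \cite{BZ2,HV}. We use sheaves in place of double coset representatives, because $S\backslash G/Q$ can be infinite. For Borel subgroups, the spaces $Y_\Omega$ are the varieties studied by De Concini, Lusztig and Procesi \cite{DLP}.

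The approximation of $(N,\psi)$ by characters of compact open subgroups is due to Rodier \cite{Ro2}, and was extended to nilpotent orbits in \cite{MW}. Section \ref{prelim} adapts their construction so as to avoid the exponential map, and the orthogonality argument behind Theorem \ref{pairing} goes back to the same papers. In the Whittaker case, $\B$ is the stable integral of Lapid and Mao \cite[Proposition 2.3]{LM}. Such integrals for other orbits occur in the work of Gan and Wang \cite{GW}. The main new step in case (b) of Theorem \ref{main} is Proposition \ref{boundary}, which shows that thin neighbourhoods of the smaller cells contribute nothing to $\B$ in the limit.

\subsubsection{}
Theorem \ref{split} does not decide the splitting question for non-unitary data, or for odd $r$ and non-cuspidal data. We leave these cases open.

\section{Notations and Preliminaries}\label{prelim}

\subsection{Notations}
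\subsubsection{}
Representations are smooth and complex. The functor $\pi\mapsto\pi_{N,\psi}$ is exact, and $v\in\pi$ has zero image in $\pi_{N,\psi}$ if and only if $\int_C\psi(u)^{-1}\pi(u)v\,du=0$ for some compact open subgroup $C$ of $N$ \cite[2.33, 2.35]{BZ1}.

We regard a function $\varphi\in i_Q^G(\rho)$ as a section of an equivariant sheaf on $\X$, the value $\varphi(g)$ lying over $g^{-1}Q$. The stalk at $x$ is $\delta_x^{1/2}\rho_x$. For a compact open set $C\subset\X$, multiplication by its characteristic function is written $\one_C$, so that $\pi(g)\one_C=\one_{gC}\pi(g)$. Integration over $\X$ identifies the contragredient of $i_Q^G(\rho)$ with $i_Q^G(\rho^\vee)$.

\subsubsection{A chart}
For $i\ge1$, the quotient $N_i/N_{i+1}$ is the vector group $\g_i$, and the projection to it has a $\lambda$-equivariant algebraic section $\kappa_i:\g_i\to N_i$ (see \cite[\S3]{BT}). Define $\kappa_i$ for $i\le-1$ in the same way from $\lambda^{-1}$. Let $\kappa_0$ be an analytic chart of $M$ at the identity whose differential is the identity. For $X=\sum X_i$ with $X_0$ small, put
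\[
\kappa(X)=\cdots\kappa_2(X_2)\kappa_1(X_1)\kappa_0(X_0)\kappa_{-1}(X_{-1})\cdots .
\]
This map is injective and $\lambda$-equivariant, and it is an analytic chart of $G$ at the identity. In this chart $N_j$, $P$ and $P^-$ are given by $\g_{\ge j}$, $\g_{\ge0}$ and $\g_{\le0}$. Near zero we have
\begin{equation}\label{taylor}
\kappa(X)\kappa(Y)=\kappa(X+Y+b(X,Y)+\cdots),\qquad
\kappa(Y)\kappa(X)\kappa(Y)^{-1}=\kappa(X+[Y,X]+\cdots),
\end{equation}
where the dots are convergent series of order at least three. The map $b$ is bilinear, $b(\g_i,\g_j)\subset\g_{i+j}$, and $b(X,Y)-b(Y,X)=[X,Y]$.

The function $\tilde f=f\circ\kappa^{-1}$ satisfies $\tilde f(ug)=\tilde f(u)+\tilde f(g)$ for $u\in N$, and $\psi=\psi_0\circ\tilde f$ on $N$. Hence
\begin{equation}\label{fb}
f(b(Y,X))=0\quad\text{and}\quad f(b(X,Y))=f([X,Y])\qquad(X\in\g,\ Y\in\g_{\ge2}).
\end{equation}

\subsection{Some compact subgroups}
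\subsubsection{}
Assume that $(\lambda,f)$ is non-degenerate. Fix $\oo$-lattices $\Lambda_i\subset\g_i$ for $i\le0$. For $i\ge2$ put
\[
\Lambda_i=\{Y\in\g_i: f([Y,\Lambda_{2-i}])\subset\oo\},
\]
which is a lattice by \eqref{nondeg}. Let $\Lambda_1\subset\g_1$ be a lattice with $f(b(\Lambda_1,\Lambda_1))\subset\oo$. We shall be free to shrink $\Lambda_1$. By \eqref{fb}, the lattice $\Lambda=\bigoplus\Lambda_i$ satisfies $f(b(\Lambda,\Lambda))\subset\oo$.

Put $\Gamma_m=\kappa(\varpi^m\Lambda)$. If $m\ge m'$ and $m'$ is large, then $\Gamma_{m'}$ is a compact open subgroup of $G$ and $\Gamma_m$ is a normal subgroup of it \cite[Part II, Chapter IV]{Se}. Put $a_m=\lambda(\varpi^{-m})$ and
\[
K_m=a_m\Gamma_ma_m^{-1},\qquad
N(m)=\kappa\Bigl(\bigoplus_{i\ge2}\varpi^{m(1-i)}\Lambda_i\Bigr),\qquad
D_m=\kappa\Bigl(\bigoplus_{i\le1}\varpi^{m(1-i)}\Lambda_i\Bigr).
\]
Then $N(m)=K_m\cap N$ and $K_m=N(m)D_m$. The groups $N(m)$ do not depend on $\Lambda_1$, and they increase to $N$. The sets $D_m$ decrease. They fix any given finite set of smooth vectors once $\Lambda_1$ is small and $m$ is large. Let $\chi_m$ be the restriction of $\psi_0\circ\tilde f$ to $K_m$. It equals $\psi$ on $N(m)$ and $1$ on $D_m$.

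\begin{lemma}\label{compact}
Fix $d\ge1$. For $m$ large in terms of $\Lambda$ and $d$, the following hold.
\begin{enumerate}
\item $\chi_m$ is a character of $K_m$.
\item Every $u\in N(m+d)\setminus N(m)$ normalizes $K_m$ and does not fix $\chi_m$. If $\g_i=0$ for $i>2$, then $u$ does not fix the restriction of $\chi_m$ to $K_m\cap P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conjugation by $a_m$ turns $\chi_m$ into the function $\theta_m(\kappa(X))=\psi_0(\varpi^{-2m}f(X))$ on $\Gamma_m$. If $X$ and $Y$ have size $O(q^{-m})$, the terms omitted in \eqref{taylor} have size $O(q^{-3m})$, so they do not affect $\theta_m$ for large $m$. Thus (1) follows from $f(b(\Lambda,\Lambda))\subset\oo$.

For (2), write $a_m^{-1}ua_m=\kappa(Y)$. Then $Y\in\bigoplus_{i\ge2}\varpi^{m+d(1-i)}\Lambda_i$, so $Y$ has size $O(q^{-m})$. By \eqref{taylor}, conjugation by $\kappa(Y)$ preserves $\Gamma_m$ and multiplies $\theta_m(\kappa(X))$ by $\psi_0(\varpi^{-2m}f([Y,X]))$. Since $u\notin N(m)$, some $Y_i$ lies outside $\varpi^m\Lambda_i$. By the definition of $\Lambda_i$, the multiplier differs from $1$ for some $X\in\varpi^m\Lambda_{2-i}$. If $i=2$, then $\kappa(X)\in P$.
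\end{proof}

\begin{lemma}\label{conj}
For $s\in S$ there is $d$ such that $N(m-d)\subset sN(m)s^{-1}\subset N(m+d)$ for all large $m$.
\end{lemma}

\begin{proof}
If $s\in N_1$, then $a_m^{-1}sa_m$ tends to $1$, so it normalizes $\Gamma_m$ for large $m$. Hence $s$ normalizes $N(m)$. If $s\in M$, choose $d$ with $\Gamma_{m+d}\subset s\Gamma_ms^{-1}\subset\Gamma_{m-d}$ for large $m$. The element $s$ commutes with $a_m$, and comparison of exponents gives $N(m-d)\subset a_m\Gamma_{m+d}a_m^{-1}$ and $N\cap a_m\Gamma_{m-d}a_m^{-1}\subset N(m+d)$.
\end{proof}

\section{Double cosets and Applications}\label{cosets}

\subsection{The orbits of $P$}
By the Bruhat decomposition, $P$ has finitely many orbits on $\X$. The orbit $\Omega_1$ is dense, and its complement lies in a proper closed subvariety.

\begin{lemma}\label{orbits}
For every $P$-orbit $\Omega$, the set $\Omega^\lambda=\Omega\cap\X^\lambda$ is a single compact $M$-orbit. There is a continuous $M$-equivariant retraction $\Omega\to\Omega^\lambda$ whose fibres are the $N_1$-orbits.
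\end{lemma}

\begin{proof}
The intersection of two parabolic subgroups contains a maximal split torus of $G$. The maximal split tori of $P$ are conjugate under $P$, and one of them contains the image of $\lambda$. Hence there is a point $x\in\Omega^\lambda$. As $\lambda$ takes values in $Q_x$, the group $M\cap Q_x$ is parabolic in $M$, and $P\cap Q_x=(M\cap Q_x)(N_1\cap Q_x)$. This gives a retraction
\[
\Omega=P/(P\cap Q_x)\longrightarrow P/(M\cap Q_x)N_1=Mx
\]
whose fibres are the $N_1$-orbits. Suppose that $u\in N_1$, $x'\in Mx$ and $ux'\in\X^\lambda$. Then $ux'=\lambda(t)u\lambda(t)^{-1}x'$ for all $t$, and letting $t\to0$ gives $ux'=x'$. So $\Omega^\lambda=Mx$.
\end{proof}

For a positive character $\eta$ of $L$, put $\eta(\Omega)=\eta_x(\lambda(\varpi))$, where $x\in\Omega^\lambda$. By Lemma \ref{orbits}, this number does not depend on $x$. On cocharacters $\gamma$ of a maximal split torus of $L$ we write $\eta(\gamma(t))=|t|^{\langle\eta,\gamma\rangle}$. The closed positive chamber is defined by $\langle\eta,\alpha^\vee\rangle\ge0$ for the roots $\alpha$ occurring in $U$.

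\begin{lemma}\label{monotone}
If $\eta$ lies in the closed positive chamber and $\Omega'\subset\overline\Omega$, then $\eta(\Omega')\le\eta(\Omega)$.
\end{lemma}

\begin{proof}
After conjugating $Q$, we may suppose that $P$ and $Q$ are standard and that $\lambda$ and $\eta$ are dominant. Write $\Omega=PwQ/Q$, with $w$ the longest element of its double coset in the relative Weyl group. Then $\Omega'=Pw'Q/Q$ for some $w'\le w$ in the Bruhat order. As $\eta$ is dominant, $w'\eta-w\eta$ is a non-negative combination of positive roots. Therefore
$\eta(\Omega')=q^{-\langle w'\eta,\lambda\rangle}\le q^{-\langle w\eta,\lambda\rangle}=\eta(\Omega)$.
\end{proof}

\subsection{The filtration}

\begin{proof}[Proof of Theorem \ref{filtration}]
Put $\Omega=\Omega_j$, and let $\pi_\Omega$ be the $P$-module of compactly supported sections over $\Omega$. By exactness, $V_j/V_{j-1}=(\pi_\Omega)_{N,\psi}$. Through the retraction of Lemma \ref{orbits}, $\pi_\Omega$ is a module over the locally constant functions on $\Omega^\lambda$, and $N_1$ commutes with this action. So $(\pi_\Omega)_{N,\psi}$ is the space of sections of an $S$-equivariant sheaf on $\Omega^\lambda$. Its stalk at $x$ is the twisted Jacquet module of the space of compactly supported sections over $N_1x$ \cite[1.14, 2.36]{BZ1}. With $H=S\cap Q_x$, the stabilizer of $x$ for this action is $HN_1$, and the stalk is
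\[
\bigl(\ind_H^{HN_1}(\delta_x^{1/2}\rho_x)\bigr)_{N,\psi}
=\ind_{HN}^{HN_1}\Bigl(\bigl(\ind_H^{HN}(\delta_x^{1/2}\rho_x)\bigr)_{N,\psi}\Bigr).
\]
The equality holds because $HN_1$ normalizes $N$ and $\psi$. By Frobenius reciprocity for compact induction \cite[2.29]{BZ1}, the map
\[
\varphi\longmapsto\int_{(N\cap Q_x)\backslash N}[\varphi(u)]\,\psi(u)^{-1}\,du
\]
identifies the inner module with $(\rho_x)_{N\cap Q_x,\psi}$. Here the brackets denote the class in the latter space. For $h\in H$ we have $\varphi(uh)=\delta_x(h)^{1/2}\rho_x(h)\varphi(h^{-1}uh)$. The substitution $u\mapsto huh^{-1}$ produces the determinant in \eqref{tau}, so $HN$ acts by $\tau_x$.

The group $N\cap U_x$ acts trivially on $\rho_x$, and its image in $\g_2$ is $\g_2\cap\Lie U_x$. If $f(\Lie U_x)\neq0$, then $\psi$ is non-trivial on $N\cap U_x$, and $\tau_x=0$. Thus the sheaf is supported on the closed subset $Y_\Omega$. If $M_\psi$ has finitely many orbits on $Y_\Omega$, they are locally closed and can be used to filter the space of sections. The compactly supported sections over the orbit of $x$ form $\ind_{HN}^S(\tau_x)$.
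\end{proof}

\section{Structure of twisted Jacquet modules}\label{structure}

Throughout this section $(\lambda,f)$ is non-degenerate.

\subsection{The pairing}

\begin{proof}[Proof of Theorem \ref{pairing}]
For a compact open subgroup $C\subset N$, put
\[
I_C(v,v')=\int_C\langle\pi(u)v,v'\rangle\,\psi(u)^{-1}du .
\]
Let $p_m$ be the projection of $\pi$ onto its $(N(m),\psi)$-eigenspace, and $p_m'$ that of $\pi^\vee$ onto its $(N(m),\psi^{-1})$-eigenspace. For $C\supset N(m)$ we have $I_C(v,v')=I_C(p_mv,p'_mv')$.

Suppose that $D_m$ fixes $v$ and $v'$, and that $m$ is as in Lemma \ref{compact}. The stabilizer $H$ of $v$ in $\ker\chi_m$ contains $D_m$, so $K_m=N(m)H$. Hence $p_mv$ is also the projection of $v$ onto the $(K_m,\chi_m)$-eigenspace. Likewise, $K_m$ acts on $p_m'v'$ by $\chi_m^{-1}$. For $u\in N(m+d)\setminus N(m)$, Lemma \ref{compact} shows that $K_m$ acts on $\pi(u)p_mv$ by a character other than $\chi_m$. So $\langle\pi(u)p_mv,p'_mv'\rangle=0$, and
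\begin{equation}\label{stable}
I_C(v,v')=I_{N(m)}(v,v')\qquad\text{whenever } N(m)\subset C\subset N(m+d).
\end{equation}
Since the $D_m$ decrease, we can apply this with $d=1$ to $m,m+1,\dots$ in turn. Thus $\B$ is well defined. Moreover there is $m_0$, depending only on $\Lambda$, such that
\begin{equation}\label{formula}
\B(v,v')=I_{N(m)}(v,v')=\vol(N(m))\,\langle p_mv,v'\rangle\qquad\text{if } m\ge m_0 \text{ and } D_m \text{ fixes } v,v'.
\end{equation}

Every element of $N$ lies in $N(m)$ for large $m$, so $\B$ factors through the two twisted Jacquet modules. For $s\in S$ we have $I_{N(m)}(sv,sv')=\md_N(s)I_{s^{-1}N(m)s}(v,v')$. Now apply Lemma \ref{conj}, and \eqref{stable} with $(m-d,2d)$ in place of $(m,d)$. This gives $\B(sv,sv')=\md_N(s)\B(v,v')$.

Let $v$ have non-zero image in $\pi_{N,\psi}$. Choose $\Lambda_1$ and $m\ge m_0$ so that $D_m$ fixes $v$. Then $p_mv$ is a non-zero $\chi_m$-eigenvector, so it pairs non-trivially with some $\chi_m^{-1}$-eigenvector $v'\in\pi^\vee$. This vector is fixed by $D_m$, and \eqref{formula} gives $\B(v,v')\ne0$. The same argument applies to the second variable. If $\pi$ is unitarizable, \eqref{formula} reads $\B(v,v)=\vol(N(m))\|p_mv\|^2>0$.
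\end{proof}

\begin{remark}\label{heighttwo}
Suppose that $\g_i=0$ for $i>2$. We have $K_m\cap P=N(m)(D_m\cap P)$. By the last assertion of Lemma \ref{compact}, the proof of \eqref{stable} works with $K_m\cap P$ in place of $K_m$. So in this case \eqref{formula} holds as soon as $m\ge m_0$ and $D_m\cap P$ fixes $v$ and $v'$.
\end{remark}

\subsection{The main theorem in height two}

\begin{proof}[Proof of Theorem \ref{main} in case {\rm(a)}]
Let $\varphi\in\pi$ have non-zero image in $\pi_{N,\psi}$. Choose $\Lambda_1$ and $m\ge m_0$ so that $D_m$ fixes $\varphi$. The support of $p_m\varphi$ is open and non-empty, so it meets $\Omega_1$. Hence there is $\varphi'\in\pi^\vee$, supported in $\Omega_1$, with $\langle p_m\varphi,\varphi'\rangle\ne0$. Replace $\varphi'$ by its projection onto the $\chi_m^{-1}$-eigenspace of $K_m\cap P$. This does not change $\langle p_m\varphi,\varphi'\rangle$, and the support remains in $\Omega_1$, because $\Omega_1$ is $P$-stable. By Remark \ref{heighttwo}, $\B(\varphi,\varphi')\neq0$. This proves (1).

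With the roles of $\pi$ and $\pi^\vee$ exchanged, the argument shows that every non-zero element of $(\pi^\vee)_{N,\psi^{-1}}$ pairs non-trivially with $V_1$. If $\pi_{N,\psi}\ne0$ such an element exists, so $V_1\ne0$. Now (2) follows from Theorem \ref{filtration}.

For (3), let $C$ be a compact open subset of $\Omega_1$ which is stable under $K_m\cap P$. Then $\one_C\varphi$ maps into $V_1$, and Remark \ref{heighttwo} gives
\[
\B(\varphi-\one_C\varphi,\varphi-\one_C\varphi)\le\vol(N(m))\,\|\varphi-\one_C\varphi\|^2 .
\]
Keep $m$ fixed and let $C$ exhaust $\Omega_1$. The right side tends to zero, since $\X\setminus\Omega_1$ has measure zero.
\end{proof}

\subsection{An estimate near the smaller cells}
\subsubsection{}
In general we need the whole group $K_m$, which does not preserve $\Omega_1$. A vector therefore has to be cut off along a $K_m$-stable set, and $m$ has to grow as the set shrinks. The next proposition controls this process.

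\begin{proposition}\label{boundary}
Let $\rho=\sigma\otimes\eta$, with $\sigma$ irreducible tempered and $\eta$ a positive character. Let $Z\subset\X\setminus\Omega_1$ be closed and $P$-stable, and let $\varphi\in\pi$, $\varphi'\in\pi^\vee$. Assume that $\eta(\Omega')\le\eta(\Omega)$ for all orbits $\Omega',\Omega\subset Z$ such that $\Omega$ meets $\supp\varphi'$. Choose $\Lambda_1$ so that $D_m$ fixes $\varphi$ and $\varphi'$ for large $m$, and put $Z_m=K_mZ$. Then
\[
\lim_{m\to\infty}\B(\varphi,\one_{Z_m}\varphi')=0 .
\]
\end{proposition}

\begin{proof}
The set $Z_m$ is compact, open and $K_m$-stable. So $D_m$ fixes $\one_{Z_m}\varphi'$, and \eqref{formula} applies for large $m$. Below, the constants implied by $\ll$ do not depend on $m$.

\smallskip\noindent\emph{Step 1: passage to positive vectors.}
Let $\sigma_0$ be the representation of $L$ obtained by normalized induction of the trivial character of a minimal parabolic subgroup. Its spherical matrix coefficient is Harish-Chandra's function $\Xi_L$. Every smooth matrix coefficient of the tempered representation $\sigma$ is bounded by a multiple of $\Xi_L$ \cite{CHH}. Put $\pi_0=i_Q^G(\sigma_0\otimes\eta)$. Fix a special maximal compact subgroup $K$ of $G$ in good position with respect to $L$. Let $\varphi_0\in\pi_0$ be the positive $K$-fixed vector. Let $\varphi_0'\in\pi_0^\vee$ be the positive $K$-fixed vector multiplied by $\one_{\supp\varphi'}$.

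The functions $\varphi$ and $\varphi'$ take finitely many values on $K$, and $G=ULK$. Hence $|\langle\varphi(g),\varphi'(k)\rangle|\ll\langle\varphi_0(g),\varphi_0'(k)\rangle$, uniformly for $g\in G$ and $k\in K$. It follows that
\begin{equation}\label{step1}
|\B(\varphi,\one_{Z_m}\varphi')|\ll\int_{N(m)}h_m(u)\,du,\qquad
h_m(g)=\langle\pi_0(g)\varphi_0,\one_{Z_m}\varphi_0'\rangle\ge0 .
\end{equation}

\smallskip\noindent\emph{Step 2: rescaling.}
Fix a large $m_1$ such that $J=\Gamma_{m_1}$ fixes $\varphi_0$ and $\varphi_0'$, and let $m\ge m_1$. The chart $\kappa$ shows that $J=J^+J^-$, where $J^+=J\cap N_1$ and $J^-=J\cap P^-$. It also shows that conjugation by $\lambda(\varpi)$ maps $J^+$ into itself, and conjugation by $\lambda(\varpi)^{-1}$ maps $J^-$ into itself. On any smooth $P$-module, let $\T$ be the action of $\lambda(\varpi)$ followed by averaging over $J^+$. Then $\T$ preserves the $J$-fixed vectors in any representation of $G$. Put $J_m^+=a_mJ^+a_m^{-1}$ and let $e_m$ denote averaging over $J_m^+$. We have
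\begin{equation}\label{Tm}
\T^m=a_m^{-1}e_m .
\end{equation}

The function $h_m$ is non-negative and right $J^+$-invariant, and $N(m)J^+\subset J_m^+$. Each coset $uJ^+$ with $u\in N$ meets $N$ in a set of the fixed measure $\vol(N\cap J^+)$. So the integral in \eqref{step1} is bounded by a constant times the integral of $h_m$ over $J_m^+$, taken for a Haar measure on $N_1$. The group $J_m^+$ normalizes $K_m$ and preserves $Z$. Hence it preserves $Z_m$, and $e_m$ commutes with $\one_{Z_m}$. Finally, $a_m^{-1}Z_m=\Gamma_mZ$ and $\vol(J_m^+)=\delta_P(a_m)\vol(J^+)$. Using \eqref{Tm}, we get
\begin{equation}\label{step2}
|\B(\varphi,\one_{Z_m}\varphi')|\ll\delta_P(a_m)\,\langle e_m\varphi_0,\one_{Z_m}e_m\varphi_0'\rangle
=\delta_P(a_m)\,\langle\T^m\varphi_0,\one_{\Gamma_mZ}\T^m\varphi_0'\rangle .
\end{equation}

\smallskip\noindent\emph{Step 3: the eigenvalues of $\T$.}
Let $E$ be the space of restrictions to $Z$ of the $J$-fixed vectors of $\pi_0$. Put $Z^\circ=P\cdot(Z\cap\supp\varphi')$, which is open in $Z$. Let $E'$ be the space of those restrictions to $Z$ of $J$-fixed vectors of $\pi_0^\vee$ which are supported in $Z^\circ$. Both spaces are finite-dimensional and $\T$-stable. Fix norms on them, and a smooth positive measure on $\X$. A $J$-fixed section is determined on $JZ\supset\Gamma_mZ$ by its restriction to $Z$. Therefore
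\begin{equation}\label{step3}
\langle\T^m\varphi_0,\one_{\Gamma_mZ}\T^m\varphi_0'\rangle\ll
\vol(\Gamma_mZ)\,\|\T^m(\varphi_0|_Z)\|\,\|\T^m(\varphi_0'|_Z)\| .
\end{equation}

By \eqref{Tm}, an eigenvector of $\T$ with non-zero eigenvalue is killed by no $e_m$. It therefore has non-zero image in the $N_1$-coinvariants, where $\T$ acts as $\lambda(\varpi)$. We apply the geometric lemma \cite[2.12, 5.2]{BZ2} twice. First, every normalized Jacquet module of $\sigma_0$ is glued from representations induced from the trivial character, so its central exponents are trivial. Second, it follows that on the $N_1$-coinvariants of the compactly supported sections of $\pi_0$ over an orbit $\Omega$, the only eigenvalue of $\lambda(\varpi)$ is $\delta_P(\lambda(\varpi))^{1/2}\eta(\Omega)$. For $\pi_0^\vee$ the same holds with $\eta^{-1}$.

Consequently, the product of a non-zero eigenvalue of $\T$ on $E$ and one on $E'$ has the form
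\[
\delta_P(\lambda(\varpi))\,\eta(\Omega')\,\eta(\Omega)^{-1},\qquad\Omega'\subset Z,\quad\Omega\subset Z^\circ .
\]
By hypothesis it is at most $\delta_P(\lambda(\varpi))$. Since $\delta_P(a_m)\delta_P(\lambda(\varpi))^m=1$, the estimates \eqref{step2} and \eqref{step3} give
\[
|\B(\varphi,\one_{Z_m}\varphi')|\ll m^{\dim E+\dim E'}\,\vol(\Gamma_mZ).
\]

\smallskip\noindent\emph{Step 4: the volume.}
Cover $\X$ by finitely many compact open subsets of translates of the big cell, which is an affine space. On each of them $Z$ lies in the zero set of a non-constant polynomial $\Delta$. The group $\Gamma_m$ moves points by $O(q^{-m})$, so there $|\Delta|\ll q^{-m}$ on $\Gamma_mZ$. After a linear change of coordinates and a scaling, $\Delta$ is monic of some degree $k$ in the first variable. When the other variables are fixed, the first must then lie within $O(q^{-m/k})$ of one of the $k$ roots. Hence $\vol(\Gamma_mZ)\ll q^{-\varepsilon m}$ for some $\varepsilon>0$, and the proposition follows.
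\end{proof}

\subsection{The main theorem for standard modules}

\begin{proof}[Proof of Theorem \ref{main} in case {\rm(b)}]
Suppose that $\J(\varphi)=0$. We show by induction on $j$ that $\B(\varphi,\varphi')=0$ for all $\varphi'$ supported in $\Omega_1\cup\dots\cup\Omega_j$. For $j=1$ this is the assumption. Let $j>1$ and put $Z=\overline{\Omega_j}$. The only orbit in $Z$ which can meet $\supp\varphi'$ is $\Omega_j$. So the hypothesis of Proposition \ref{boundary} holds, by Lemma \ref{monotone}. The vector $\varphi'-\one_{Z_m}\varphi'$ is supported in $\Omega_1\cup\dots\cup\Omega_{j-1}$. By induction,
\[
\B(\varphi,\varphi')=\B(\varphi,\one_{Z_m}\varphi')\qquad\text{for all large } m,
\]
and the right side tends to zero. Thus $\B(\varphi,\cdot)$ vanishes on $\pi^\vee$. By Theorem \ref{pairing}, $\varphi$ has zero image in $\pi_{N,\psi}$. This proves (1).

If $\pi_{N,\psi}\neq0$, then $V_1'\ne0$ by (1). Hence $(\rho_x^\vee)_{N\cap Q_x,\psi^{-1}}\ne0$ for some $x\in Y_{\Omega_1}$. Now $\rho^\vee$ is the complex conjugate of $\rho$ twisted by $\eta^{-2}$, and $\eta$ is trivial on unipotent subgroups. So $(\rho_x)_{N\cap Q_x,\psi}\ne0$. The converse follows from Theorem \ref{filtration}. This proves (2).

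Finally let $\eta=1$ and $Z=\X\setminus\Omega_1$. For $\varphi\in\pi$, the vector $\varphi-\one_{Z_m}\varphi$ maps into $V_1$. The operator $\one_{Z_m}$ is an orthogonal projection commuting with $N(m)$. So \eqref{formula} gives $\B(\one_{Z_m}\varphi,\one_{Z_m}\varphi)=\B(\varphi,\one_{Z_m}\varphi)$, which tends to zero by Proposition \ref{boundary}. This proves (3).
\end{proof}

\section{Some special cases and applications}\label{applications}

For a general linear group we write $f(X)=\tr(yX)$ with $y\in\g_{-2}$. The spaces $\Lie Q_x$ and $\Lie U_x$ are orthogonal complements for the trace form. So $f(\Lie U_x)=0$ means that $y$ preserves the flag $x$.

\subsection{A counterexample}

\begin{proof}[Proof of Proposition \ref{counter}]
Take a basis $v_3,v_1,v_0,v_{-1},v_{-3}$ of $F^5$ with $\lambda(t)v_i=t^iv_i$, and let
\[
y:\quad v_3\mapsto v_1\mapsto v_{-1}\mapsto v_{-3}\mapsto0,\qquad v_0\mapsto0 .
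\]
This is the pair attached to the orbit $(4,1)$. The space $\X$ consists of the flags of subspaces of dimensions $2,3,4$. Let $x\in\X^\lambda$. As $\rho$ is trivial, $\tau_x\ne0$ if and only if $\psi$ is trivial on $N\cap Q_x$, that is, if and only if $y\in\Lie U_x$.

The flag $\ker y\subset\ker y^2\subset\ker y^3$ lies in $\X^\lambda$ and has this property. Hence $\pi_{N,\psi}\ne0$ by Theorem \ref{filtration}. On the other hand, $\Omega_1^\lambda$ is a single flag, whose two-dimensional member is spanned by $v_{-3}$ and $v_{-1}$. The map $y$ does not vanish on this plane, so $y\notin\Lie U_x$. Therefore $V_1=0$, and in the same way $V_1'=0$.
\end{proof}

\subsection{Arbitrary parabolic subgroups of $G_{2n}$}

From now on $(N,\psi)$ is the pair of \cite{HV}. Thus $y$ maps the first summand of $F^n\oplus F^n$ identically onto the second. We have $N_1=N$, and $M_\psi$ is the diagonal copy of $G_n$.

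\begin{proof}[Proof of Theorem \ref{GL}]
A point $x\in\X^\lambda$ is a flag of the form $(A_j\oplus B_j)_j$. It is preserved by $y$ exactly when $A_j\subset B_j$ for all $j$. Any two flags in $F^n$ come from a decomposition $F^n=\bigoplus E_{ik}$ by the formulas of \ref{GLnotation}, and the dimensions of the $E_{ik}$ classify the pair up to $G_n$. The inclusions $A_j\subset B_j$ say that $E_{ik}=0$ for $i>k$. So the $G_n$-orbits on the union of the $Y_\Omega$ are indexed by $\mathcal C$, and the stabilizer of $x$ is $P_A\cap P_B$. The image of $N\cap Q_x$ in $Q_x/U_x$ is $\prod R_j$, and $\psi$ descends to $\prod\psi_j$.

It remains to compute $\mu_x$. For $h\in P_A\cap P_B$, let $d_{ij}$ be the absolute value of the determinant of $h$ on $\Hom(\gr_jB,\gr_iA)$. The four $n\times n$ blocks of $\Lie U_x$ give
\[
\delta_x=\delta_{P_A}\,\delta_{P_B}\prod_{i<j}d_{ij}\prod_{i>j}d_{ij}^{-1}.
\]
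The determinant in \eqref{tau} contributes $\prod_{i>j}d_{ij}$. Also $\prod_{i,j}d_{ij}=1$, since conjugation on $\mathcal M_n$ has determinant one. Hence
\[
\mu_x=\delta_{P_A}^{1/2}\delta_{P_B}^{1/2}\prod_{i\ne j}d_{ij}^{1/2}
=\delta_{P_A}^{1/2}\delta_{P_B}^{1/2}\prod_j\md_{R_j}^{-1/2}.
\]
The result now follows from Theorem \ref{filtration}.
\end{proof}

\subsection{An integral model}

\begin{proof}[Proof of Theorem \ref{model}]
Here $Q=P$. For $x\in\mathcal M_n(F)$ put
\[
u(x)=\begin{pmatrix}I_n&x\\0&I_n\end{pmatrix},\qquad
\bar u(x)=\begin{pmatrix}I_n&0\\x&I_n\end{pmatrix},\qquad
w=\begin{pmatrix}0&I_n\\I_n&0\end{pmatrix},
\]
and let $\bar N$ be the group of the $\bar u(x)$. The standard lattices give $N(m)=u(\varpi^{-m}\mathcal M_n(\oo))$. For $\varphi'$ supported in $PwN$, put $\xi=\int\varphi'(wu(x))\psi_0(\tr x)\,dx$. The map $\varphi'\mapsto\xi$ identifies $V_1'$ with $\rho_1^\vee\otimes\rho_2^\vee$. The pairing of $\pi$ with $\pi^\vee$ is an integral over $wN$. So, for large $m$, a change of variables gives
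\begin{equation}\label{jacquet}
\B(\varphi,\varphi')=\int_{\varpi^{-m}\mathcal M_n(\oo)}\langle\varphi(wu(x)),\xi\rangle\,\psi_0(-\tr x)\,dx .
\end{equation}
By Theorem \ref{main}(1), $\pi_{N,\psi}$ is isomorphic to the space of linear forms in $\xi$ obtained in this way.

If $(C\ D)$ is an $n\times2n$ matrix of rank $n$, then $Cx+D$ is invertible for some $x$. So the right translates of $P\bar N$ under $N$ cover $G_{2n}$. It follows that $\pi_{N,\psi}$ is spanned by the images of the $\varphi$ which are supported in $P\bar N$ and satisfy $\varphi(\bar u(x))=\Phi(x)\,v_1\otimes v_2$. For singular $x$ we have $wu(x)\notin P\bar N$, while for invertible $x$
\[
wu(x)=\begin{pmatrix}-x^{-1}&I_n\\0&x\end{pmatrix}\bar u(x^{-1}).
\]
Thus $\varphi(wu(x))=|\det x|^{-n}\Phi(x^{-1})\,\rho_1(-x^{-1})v_1\otimes\rho_2(x)v_2$. Insert this in \eqref{jacquet}, replace $x$ by $-x$, and absorb the remaining signs into $\Phi$ and $v_2$.
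\end{proof}

\subsection{Splitting of the filtration}

\subsubsection{}
Let $s=2$ and $r_1=r$. For the piece $W_k$ write $A=A_1$ and $B=B_1$. These subspaces have dimensions $k$ and $r-k$, and $H=P_A\cap P_B$ is the stabilizer of the flag $A\subset B$.

\begin{lemma}\label{projective}
Let $\rho_1,\rho_2$ be irreducible and cuspidal, and let $\omega$ be the product of their central characters. If $k<r/2$, then $W_k$ is projective in the category of representations of $G_n$ with central character $\omega$.
\end{lemma}

\begin{proof}
Let $Z_L$ be the centre of $L=G_r\times G_{2n-r}$, and $\omega_L$ the central character of $\rho=\rho_1\otimes\rho_2$. By cuspidality, $\rho$ is a direct summand of $\ind_{Z_L}^L(\omega_L)$. Since $W_k$ is an additive functor of $\rho$, we may replace $\rho$ by this induced representation.

Let $\bar H$ be the image of $H$ in $L$. The kernel of $H\to\bar H$ is $R=1+\Hom(F^n/B,A)$. Consider the closed subgroup $L'=(\bar HZ_L)\ltimes(R_1\times R_2)$. The map $L\to L/L'$ has a continuous section, so the restriction of $\rho$ to $L'$ is a direct sum of copies of $\ind_{Z_L}^{L'}(\omega_L)$. Its coinvariants for $(R_1\times R_2,\psi_1\psi_2)$ are therefore, as a representation of $\bar H$, a direct sum of copies of $\ind_{\bar H\cap Z_L}^{\bar H}(\omega_L)$, twisted by a modulus character.

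An element of $H$ which maps into $Z_L$ acts by a scalar on $B$ and by a scalar on $F^n/A$. The two scalars agree, because $k<r/2$ gives $B/A\ne0$. So the preimage of $Z_L$ in $H$ is $F^\times R$. All the modulus characters involved are trivial on this group. Hence $W_k$ is a direct sum of copies of $\ind_{F^\times R}^{G_n}(\omega)$, where $R$ acts trivially. This is the largest quotient of $\ind_R^{G_n}(1)$ with central character $\omega$. It is thus enough to show that $\ind_R^{G_n}(1)$ is projective among all smooth representations.

Choose a complement $D$ to $B$ in $F^n$ and a complement to $A$ in $B$. Then $G'=GL(A\oplus D)$ is a subgroup of $G_n$, and $R$ is the unipotent radical of a parabolic subgroup $M'R$ of $G'$, possibly $G'$ itself. The representation $\ind_R^{G'}(1)$ is parabolically induced from the projective module $C_c^\infty(M')$. By Bernstein's second adjointness theorem \cite[VI.9]{Ren}, parabolic induction has an exact right adjoint, so it preserves projectives. Hence $\ind_R^{G'}(1)$ is a summand of a direct sum of copies of $C_c^\infty(G')$. Inducing to $G_n$, we find that $\ind_R^{G_n}(1)$ is a summand of a direct sum of copies of $C_c^\infty(G_n)$. So it is projective.
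\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
(1) By Theorem \ref{pairing}, $(\rho_1\times\rho_2)_{N,\psi}$ has an invariant inner product. A section would give one on $W_k$, where $k=r/2$. We show that there is none.

Here $A=B$, and Theorem \ref{GL} gives $W_k=\ind_H^{G_n}(\delta_H\otimes\tau)$. The representation $\tau$ is non-zero, and the centre of the Levi subgroup $G_k\times G_{n-k}$ acts on it by a unitary character. Let $C$ be a lattice in the unipotent radical opposite to $H$. Let $\varphi\in W_k$ be supported in $HC$ and take a constant non-zero value on $C$. Put $z=\diag(\varpi^{-1}I_k,I_{n-k})$, and let $\zeta$ be the scalar $\tau(z)$, so that $|\zeta|=1$. The group $zCz^{-1}$ has index $\delta_H(z)=q^{k(n-k)}>1$ in $C$. The vector $z\varphi$ is supported in $HzCz^{-1}$, and on $zCz^{-1}$ it takes the value $\delta_H(z)\zeta\varphi(1)$. So the average of $z\varphi$ over $C$ is $\zeta\varphi$.

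For an invariant inner product, averaging over $C$ is an orthogonal projection, and $\|\zeta\varphi\|=\|z\varphi\|$. This forces $z\varphi=\zeta\varphi$, which is false, since the two vectors have different supports.

(2) If $r$ is odd, every $W_k$ is projective by Lemma \ref{projective}. The module $(\rho_1\times\rho_2)_{N,\psi}$ has central character $\omega$, so the filtration splits. Let $r$ be even. Cuspidal representations of general linear groups are generic. A generic irreducible representation of $G_{2j}$ has non-zero twisted Jacquet module for the trace character of the unipotent radical of type $(j,j)$ (\cite[Theorem 6.4]{HV}; see also \cite[\S1]{LP}). Applying this to $\rho_1$ and $\rho_2$ gives $W_{r/2}\ne0$. By (1), the filtration does not split.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ1} I. N. Bernstein, A. V. Zelevinsky, \emph{Representations of the group $GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys \textbf{31:3} (1976), 1--68.

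\bibitem{BZ2} I. N. Bernstein, A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977), 441--472.

\bibitem{BT} A. Borel, J. Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES \textbf{27} (1965), 55--150.

\bibitem{CS} W. Casselman, J. Shalika, \emph{The unramified principal series of $p$-adic groups II. The Whittaker function}, Compositio Math. \textbf{41} (1980), 207--231.

\bibitem{CHH} M. Cowling, U. Haagerup, R. Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. \textbf{387} (1988), 97--110.

\bibitem{DLP} C. De Concini, G. Lusztig, C. Procesi, \emph{Homology of the zero-set of a nilpotent vector field on a flag manifold}, J. Amer. Math. Soc. \textbf{1} (1988), 15--34.

\bibitem{D1} T. Deng, \emph{A degenerate Whittaker criterion for $GL_{2n}$}, arXiv:2607.01598.

\bibitem{D2} T. Deng, \emph{Generalized Whittaker models and rational orbit closures for reductive groups}, arXiv:2611.37361.

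\bibitem{GT} W. T. Gan, S. Takeda, \emph{On Shalika periods and a theorem of Jacquet--Martin}, Amer. J. Math. \textbf{132} (2010), 475--528.

\bibitem{GW} W. T. Gan, B. P. J. Wang, \emph{Generalised Whittaker models as instances of relative Langlands duality II: Plancherel density and global periods}, arXiv:2401.06624.

\bibitem{GGS} R. Gomez, D. Gourevitch, S. Sahi, \emph{Generalized and degenerate Whittaker models}, Compositio Math. \textbf{153} (2017), 223--256.

\bibitem{HV} C. Harshitha, C. G. Venketasubramanian, \emph{Structure of twisted Jacquet modules of principal series representations of $GL_{2n}(F)$}, arXiv:2512.24737.

\bibitem{Hou} A. X. Hou, \emph{Twisted Jacquet modules and induction from Speh representations}, arXiv:2610.12221.

\bibitem{LM} E. Lapid, Z. Mao, \emph{A conjecture on Whittaker--Fourier coefficients of cusp forms}, J. Number Theory \textbf{146} (2015), 448--505.

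\bibitem{LP} D. Liu, D. Prasad, \emph{Restricting representations of finite and $p$-adic reductive groups to unipotent subgroups}, arXiv:2611.39867.

\bibitem{MW} C. M\oe glin, J.-L. Waldspurger, \emph{Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques}, Math. Z. \textbf{196} (1987), 427--452.

\bibitem{Ren} D. Renard, \emph{Repr\'esentations des groupes r\'eductifs $p$-adiques}, Cours Sp\'ecialis\'es \textbf{17}, Soc. Math. France, 2010.

\bibitem{Ro1} F. Rodier, \emph{Whittaker models for admissible representations of reductive $p$-adic split groups}, Proc. Sympos. Pure Math. \textbf{26} (1973), 425--430.

\bibitem{Ro2} F. Rodier, \emph{Mod\`ele de Whittaker et caract\`eres de repr\'esentations}, in: Non-commutative harmonic analysis, Lecture Notes in Math. \textbf{466}, Springer, 1975, 151--171.

\bibitem{Se} J.-P. Serre, \emph{Lie algebras and Lie groups}, Lecture Notes in Math. \textbf{1500}, Springer, 1992.

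\end{thebibliography}
\end{document}
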